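\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\di}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}{\Large\bf
Meixner class of free generalized stochastic processes.
A short derivation of the generating function
}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent
Let $\omega=(\omega(t))_{t\in T}$ be a free Meixner process with parameters
$\lambda(t)$ and $\eta(t)$. In [{\it Comm.\ Math.\ Phys.}\ {\bf 302} (2011),
425--451], Bo\.zejko and Lytvynov showed that the generating function of its
orthogonal polynomials, evaluated at an operator-valued test function $Z$, is an
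explicit resolvent. We obtain their theorem, in full generality, by summing the
recursion relation once. The idea is to let the first test function in each
polynomial differ from the others, and to choose it only after the summation.
No discretization, analytic continuation or one-dimensional formula is needed.
As a complement, we factorize the generating function. This gives a radius of
convergence which does not depend on $\lambda$ and is sharp for constant $\eta$.
}

\section{Introduction and preliminaries}

This paper concerns the main theorem of Bo\.zejko and Lytvynov in \cite{bl2},
which evaluates the generating function of the orthogonal polynomials of a free
Meixner process. Our purpose is to give it a short and self-contained proof.

We begin with some background. Meixner \cite{Meixner} classified the orthogonal
polynomials on $\mathbb R$ with an exponential generating function
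$\exp(x\Psi(z)+\Phi(z))$. For their infinite-dimensional version, see \cite{Ly}.
The free counterpart of Meixner's class is due to Anshelevich \cite{a1} and to
Saitoh and Yoshida \cite{SY}. It has parameters $k>0$, $\lambda\in\mathbb R$,
$\eta\ge0$, and by \cite{a1},
\begin{equation}\label{onedim}
\sum_{n=0}^\infty P^{(n)}(x)z^n
=\big(1-x\Psi_{\lambda,\eta}(z)+k\Psi_{\lambda,\eta}(z)z\big)^{-1},\qquad
\Psi_{\lambda,\eta}(z):=\frac{z}{1+\lambda z+\eta z^2}\,.
\end{equation}
Anshelevich \cite{a2,a3} extended the theory to finitely many non-commuting
variables.

Free Meixner processes over a measure space $(T,\sigma)$ were characterized in
\cite{bl1}. Here $\lambda$ and $\eta$ are functions on $T$. In \cite{bl2}, the
number $z$ is replaced by a function $Z$ on $T$ whose values are operators. These
commute with $\omega$, but not necessarily with each other. Theorem~3.1 of
\cite{bl2} states that, for small $Z$, the generating function
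$G(Z,\omega)=\sum_{n\ge0}\la P^{(n)}(\omega),Z^{\circledast n}\ra$ equals
\begin{equation}\label{main}
\left(\one-\left\la\omega,\frac{Z}{\one+\lambda Z+\eta Z^2}\right\ra
+\int_T\frac{Z(t)^2}{\one+\lambda(t)Z(t)+\eta(t)Z(t)^2}\,\sigma(dt)\right)^{-1}.
\end{equation}
(All our references to \cite{bl2} are to its arXiv version.) The proof given there
has seven steps. It replaces $\lambda$, $\eta$ and $Z$ by step functions, applies
\eqref{onedim} on each cell, and joins the cells through a product rule and a sum
over alternating words. The resulting radius shrinks with the number of cells and
is restored by analytic continuation. Two limit passages complete the argument.

Among later work, Anshelevich \cite{a4} found combinatorial expansions of free
Meixner Wick products with constant parameters. Closest to us are Anshelevich and
Mashburn \cite[Section~4]{am}, who sum the recursion relation in a more general
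Fock space, both for a single test function and for a matrix built from a sequence
of test functions. The coefficients in their identity are functions which act on
the kernels of the polynomials. For this reason, it does not by itself yield the
operator formula \eqref{main}, see Remark~\ref{compare}.

We also sum the recursion, but we keep the first argument free. Thus, we work with
the linear mapping
$$
H(Y):=\sum_{n=1}^\infty\la P^{(n)}(\omega),Y\circledast Z^{\circledast(n-1)}\ra ,
$$
for which the recursion reads
$$
H\big(Y(\one+\lambda Z+\eta Z^2)\big)
=\left(\la\omega,Y\ra-\int_T YZ\,d\sigma\right)G(Z,\omega).
$$
For $Y=Z(\one+\lambda Z+\eta Z^2)^{-1}$, the left hand side is
$H(Z)=G(Z,\omega)-\one$, and \eqref{main} follows. The equation
$Y+\lambda YZ+\eta YZ^2=Z$ solved here has a finite-dimensional predecessor in
\cite[Section~3]{a3}, where it is deduced from the resolvent form of the
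generating function.

Section~\ref{sec2} contains the definitions and the norm estimates which give a
meaning to the theorem. The proof is in Section~\ref{sec3}. Neither section uses
any result of \cite{bl2}. In Section~\ref{sec4}, which is not needed for the proof,
we factorize $G(Z,\omega)$ and enlarge the set of $Z$ for which the theorem holds.

\section{Generating function: definition and convergence}\label{sec2}

Let $T$ be a locally compact Polish space with a Radon measure $\sigma$. Let
$\lambda:T\to\mathbb R$ and $\eta:T\to[0,\infty)$ be locally bounded Borel
functions. (In \cite{bl1,bl2}, these functions are continuous, and $\sigma$ is
non-atomic and has full support. We will not need this.) Throughout, we fix a
relatively compact Borel set $A\subset T$, and a number $c=c(A)>0$ such that
$$
c\ge\sup_{t\in A}|\lambda(t)|,\qquad
c\ge\varkappa:=\Big(\sigma(A)+\sup_{t\in A}\eta(t)\Big)^{1/2}.
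$$

\subsection{The process smeared with an operator-valued function}

Let $\mathcal G$ be a real separable Hilbert space and $\mathscr L(\mathcal G)$ its
algebra of bounded operators. Consider the finite sums
$\sum_iY_i\chi_{\Delta_i}$ with $Y_i\in\mathscr L(\mathcal G)$ and Borel sets
$\Delta_i\subset A$. We write $\mathcal Z(A)$ for their closure in the norm
$\|Y\|_\infty:=\sup_{t\in T}\|Y(t)\|$. Under pointwise operations, $\mathcal Z(A)$
is a Banach algebra, which is stable under taking adjoints and under multiplication
by $\lambda$ and $\eta$. It consists of those test functions of \cite{bl2} which
vanish outside $A$. For $Y\in\mathcal Z(A)$, the Bochner integral
$\la Y\ra_\sigma:=\int_TY\,d\sigma$ has norm at most $\sigma(A)\|Y\|_\infty$.

The extended Fock space of \cite{bl1} is
$\mathbb F=\mathbb R\oplus\bigoplus_{n\ge1}L^2(T^n,\gamma_n)$, where
$\gamma_1=\sigma$ and
\begin{equation}\label{gamma}
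\gamma_{n+1}(dt,dt_1,\dots,dt_n)
=\big(\sigma(dt)+\eta(t_1)\delta_{t_1}(dt)\big)\,\gamma_n(dt_1,\dots,dt_n).
\end{equation}
We view $\mathcal G\otimes\mathbb F$ as
$\mathcal G\oplus\bigoplus_{n\ge1}L^2(T^n,\gamma_n;\mathcal G)$, and we let
$B\in\mathscr L(\mathcal G)$ act there as $B\otimes\one$. For $Y\in\mathcal Z(A)$
and $g$ from the $n$-th summand, set
\begin{align*}
(a^+(Y)g)(t,t_1,\dots,t_n)&:=Y(t)g(t_1,\dots,t_n),\\
(a^0(Y)g)(t_1,\dots,t_n)&:=Y(t_1)g(t_1,\dots,t_n),
\end{align*}
with $a^0(Y)g:=0$ if $n=0$. The measure $\sigma+\eta(t_1)\delta_{t_1}$ gives $A$ a
mass of at most $\varkappa^2$. Hence $a^+(Y)$ is bounded, and with
$a^-(Y):=a^+(Y^*)^*$ we have
\begin{equation}\label{apm}
\|a^\pm(Y)\|\le\varkappa\|Y\|_\infty,\qquad \|a^0(Y)\|\le\|Y\|_\infty.
\end{equation}
We put
\begin{equation}\label{omega}
\la\omega,Y\ra:=a^+(Y)+a^0(\lambda Y)+a^-(Y),\qquad\text{so that}\quad
\|\la\omega,Y\ra\|\le3c\|Y\|_\infty.
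\end{equation}

\begin{remark}
For $\mathcal G=\mathbb R$, formula \eqref{omega} defines the free Meixner process
$\omega(t)=\di_t^\dag+\lambda(t)\di_t^\dag\di_t+\di_t+\eta(t)\di_t^\dag\di_t\di_t$
of \cite{bl1}. For general $\mathcal G$, the mapping $Y\mapsto\la\omega,Y\ra$ is
continuous and sends $\sum_iY_i\chi_{\Delta_i}$ to
$\sum_iY_i\otimes\la\omega,\chi_{\Delta_i}\ra$. It therefore coincides with the
integral of \cite{bl2}, which is defined by these two properties.
\end{remark}

\subsection{The orthogonal polynomials}

Following \cite{bl2}, for $Z_1,\dots,Z_n\in\mathcal Z(A)$ we define the operator
$\la P^{(n)}(\omega),Z_1\circledast\dots\circledast Z_n\ra$ recursively. We
abbreviate it to $P_n(Z_1,\dots,Z_n)$. Thus, $P_0:=\one$,
$P_1(Z_1):=\la\omega,Z_1\ra$, and for $n\ge2$,
\begin{align}
P_n(Z_1,\dots,Z_n):={}&\la\omega,Z_1\ra P_{n-1}(Z_2,\dots,Z_n)
-\la Z_1Z_2\ra_\sigma P_{n-2}(Z_3,\dots,Z_n)\notag\\
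&-P_{n-1}(\lambda Z_1Z_2,Z_3,\dots,Z_n)\notag\\
&-P_{n-2}(\eta Z_1Z_2Z_3,Z_4,\dots,Z_n),\label{rec}
\end{align}
where the last term is omitted if $n=2$. For $\mathcal G=\mathbb R$, these are the
orthogonal polynomials of $\omega$.

\begin{proposition}\label{bound}
The mapping $P_n:\mathcal Z(A)^n\to\mathscr L(\mathcal G\otimes\mathbb F)$ is
$n$-linear, and its norm $p_n$ is at most $(5c)^n$.
\end{proposition}

\begin{proof}
Both claims follow by induction from \eqref{omega} and \eqref{rec}. Indeed,
$p_0\le1$, $p_1\le3c$, and
$p_n\le4c\,p_{n-1}+\varkappa^2p_{n-2}\le\frac{21}{25}(5c)^n$ for $n\ge2$.
\end{proof}

In particular, if $\|Z\|_\infty<1/(5c)$, the generating function
\begin{equation}\label{G}
G(Z,\omega):=\sum_{n=0}^\infty G_n,\qquad
G_n:=\la P^{(n)}(\omega),Z^{\circledast n}\ra=P_n(Z,\dots,Z),
\end{equation}
converges absolutely in the operator norm.

\section{Resolvent form of the generating function}\label{sec3}

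The following is \cite[Theorem~3.1]{bl2}, with an explicit constant.

\begin{theorem}\label{thm}
Let $Z\in\mathcal Z(A)$ and $\|Z\|_\infty<1/(5c)$. Then the function
$\Psi:=Z(\one+\lambda Z+\eta Z^2)^{-1}$ belongs to $\mathcal Z(A)$, and
\begin{equation}\label{res1}
G(Z,\omega)=\big(\one-\la\omega,\Psi\ra+\la\Psi Z\ra_\sigma\big)^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{res2}
G(Z,\omega)=\big(\one-f(Z)\la\omega,\Psi\ra\big)^{-1}f(Z),\qquad
f(Z):=\big(\one+\la\Psi Z\ra_\sigma\big)^{-1}.
\end{equation}
All the inverses exist as bounded operators.
\end{theorem}

\begin{remark}
We have $\Psi(t)=\Psi_{\lambda(t),\eta(t)}(Z(t))$, so the right hand side of
\eqref{res1} is \eqref{main}. In \cite{bl2}, the function
$\Psi_{\lambda,\eta}(z)z$ is also written as
$C_{\lambda,\eta}(\Psi_{\lambda,\eta}(z))$, where $C_{\lambda,\eta}$ is a free
cumulant generating function.
\end{remark}

\begin{proof}
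Step 1: the inverses exist. Since $\|\lambda Z+\eta Z^2\|_\infty\le\frac6{25}$, the
series $\Psi=\sum_{k\ge0}Z(-\lambda Z-\eta Z^2)^k$ converges in $\mathcal Z(A)$,
and $c\|\Psi\|_\infty\le\frac15\cdot\frac{25}{19}=\frac5{19}$. Hence
$\|\la\omega,\Psi\ra\|\le\frac{15}{19}$ and
$\|\la\Psi Z\ra_\sigma\|\le\frac1{19}$. So $f(Z)$ exists, and $\one-K$ is
invertible, where
$$K:=\la\omega,\Psi\ra-\la\Psi Z\ra_\sigma.$$

Step 2: summation of the recursion. For $Y\in\mathcal Z(A)$, set
$H_n(Y):=P_n(Y,Z,\dots,Z)$, $n\ge1$. By Proposition~\ref{bound}, the series
$H(Y):=\sum_{n\ge1}H_n(Y)$ converges absolutely and is linear in $Y$. Clearly,
$H(Z)=G(Z,\omega)-\one$. With the convention that $H_0$, $H_{-1}$ and $G_{-1}$ are
zero, the definition of $P_{n+1}(Y,Z,\dots,Z)$ says that
$$
H_{n+1}(Y)+H_n(\lambda YZ)+H_{n-1}(\eta YZ^2)
=\la\omega,Y\ra G_n-\la YZ\ra_\sigma G_{n-1},\qquad n\ge0.
$$
Summing over $n\ge0$, we get
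\begin{equation}\label{key}
H(Y+\lambda YZ+\eta YZ^2)=\big(\la\omega,Y\ra-\la YZ\ra_\sigma\big)G(Z,\omega).
\end{equation}
Now choose $Y=\Psi$. Then the argument of $H$ is $Z$, and \eqref{key} becomes
$$G(Z,\omega)-\one=K\,G(Z,\omega).$$
Thus $G(Z,\omega)=(\one-K)^{-1}$, which is \eqref{res1}. Formula \eqref{res2}
follows because $\one-f(Z)\la\omega,\Psi\ra=f(Z)(\one-K)$.
\end{proof}

\begin{remark}\label{compare}
Let $\mathcal G=\mathbb R$. In our notation, the identity of
\cite[Subsection~4.1]{am} is
$$
\big(b(u)-\la\omega,u\ra\big)G(u,\omega)=b(u)-\la u^2\ra_\sigma,\qquad
b(u)=1+\lambda u+\eta u^2+\la u^2\ra_\sigma .
$$
This is the case $Y=Z=u$ of \eqref{key}, provided that the product of a function
$v$ and $H_n(u)$ is understood as $H_n(vu)$. In general, such a product is not a
composition with a multiplication operator in $\mathbb F$. For example, if
$g\in L^2(T,\sigma)$, the vacuum components of $H_1(u)g$ and $H_1(vu)g$ are
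$\int ug\,d\sigma$ and $\int vug\,d\sigma$, and the first may vanish while the
second does not. So one cannot reach \eqref{res1} just by multiplying this identity
by an inverse operator. The free argument $Y$ removes the difficulty, because it
lets us divide inside $\mathcal Z(A)$, before $H$ is applied.
\end{remark}

\section{A factorization of the generating function}\label{sec4}

So far, the Fock space has entered only through the estimate in \eqref{omega}. If
we use its structure, the radius $1/(5c)$ can be improved to $1/\varkappa$.

\begin{theorem}\label{thm2}
Let $Z\in\mathcal Z(A)$ and $\varkappa\|Z\|_\infty<1$. Then the series \eqref{G}
converges absolutely in the operator norm, and
\begin{equation}\label{fact}
G(Z,\omega)=\big(\one-a^+(Z)\big)^{-1}\big(\one+a^0(\lambda Z+\eta Z^2)\big)
\big(\one-a^-(Z)\big)^{-1}.
\end{equation}
If, in addition, $\Psi=Z(\one+\lambda Z+\eta Z^2)^{-1}$ exists pointwise and
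belongs to $\mathcal Z(A)$, then \eqref{res1} holds.
\end{theorem}

\begin{remark}
Formula \eqref{fact} puts each polynomial $G_n$ in normal order. For $\eta\equiv0$,
this form of the polynomials is known from \cite[Section~2]{bl1}, and in the
Gaussian case from \cite{bks}. Identity \eqref{wh} below is modeled on the
Wiener--Hopf factorization of a tridiagonal Toeplitz operator. For relations of
the type \eqref{rel}, see also \cite{sn}.
\end{remark}

\begin{proof}
For $U,V\in\mathcal Z(A)$, we have
\begin{equation}\label{rel}
\begin{gathered}
a^0(U)a^+(V)=a^+(UV),\qquad a^-(U)a^0(V)=a^-(UV),\\
a^-(U)a^+(V)=\la UV\ra_\sigma+a^0(\eta UV).
\end{gathered}
\end{equation}
The first relation is immediate, and the second follows from it by taking adjoints.
For the third, evaluate the scalar product $(a^+(V)g,a^+(U^*)h)$ by \eqref{gamma}.

Let $R(Z)$ denote the right hand side of \eqref{fact}, which exists by \eqref{apm},
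and let $D$ be its middle factor. Suppose first that $\Psi$ exists and belongs to
$\mathcal Z(A)$. Since
$(\one+\lambda Z+\eta Z^2)^{-1}=\one-\lambda\Psi-\eta\Psi Z$, the operator $D$ has
the inverse $\one-a^0(\lambda\Psi+\eta\Psi Z)$. By \eqref{rel},
$D^{-1}a^+(Z)=a^+(\Psi)$ and $a^-(Z)D^{-1}=a^-(\Psi)$. Therefore,
\begin{align}
\big(\one-a^-(Z)\big)D^{-1}\big(\one-a^+(Z)\big)
&=D^{-1}-a^+(\Psi)-a^-(\Psi)+a^-(\Psi)a^+(Z)\notag\\
&=\one-\la\omega,\Psi\ra+\la\Psi Z\ra_\sigma.\label{wh}
\end{align}
So in this case the right hand side of \eqref{res1} exists and equals $R(Z)$.

Now let $Z$ satisfy only $\varkappa\|Z\|_\infty<1$. Multiplying out the geometric
series, we get $R(sZ)=\sum_{n\ge0}s^nR_n$ for $s\in[-1,1]$, where
$\sum_n\|R_n\|<\infty$. For small $s$, Theorem~\ref{thm} and \eqref{wh}, both
applied to $sZ$, give $R(sZ)=G(sZ,\omega)=\sum_{n\ge0}s^nG_n$. Hence $G_n=R_n$ for
all $n$. This proves the absolute convergence and \eqref{fact}. The last statement
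then follows from \eqref{wh}.
\end{proof}

\begin{remark}
If $\eta$ is constant on $A$ and $\sigma(A)>0$, the radius $1/\varkappa$ cannot be
increased. Indeed, take $\mathcal G=\mathbb R$ and $Z=\varkappa^{-1}\chi_A$, and
let $\Omega=(1,0,0,\dots)\in\mathbb F$. By \eqref{fact}, applied to $sZ$ with
$|s|<1$, we have $G_n\Omega=a^+(Z)^n\Omega$. So, for each $n\ge1$,
$$
\|G_n\Omega\|^2=\varkappa^{-2n}\gamma_n(A^n)=\varkappa^{-2}\sigma(A),
$$
and the series \eqref{G} diverges.
\end{remark}

\end{document}
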